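\documentclass{report}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition0}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Weil's Theorem for Crystallographic Actions\\ of Polycyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
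Let $X=G/H$ be a real algebraic homogeneous space with an invariant volume,
and let $\Delta$ be a virtually polycyclic group. We prove that the
homomorphisms under which $\Delta$ acts properly and cocompactly on $X$ form
an open subset of the whole variety $\Hom(\Delta,G)$, and we describe this
subset by the non-vanishing of an explicit volume function. The groups $G$
and $H$ need not be reductive, and $X$ need not be contractible. For affine
space the result sharpens a theorem of Baues: his restrictions on all
characteristic polynomials are replaced by $b_1(\Delta)$ equations for the
determinant. Without an invariant volume, we prove openness among the
homomorphisms with fixed characteristic polynomials whenever $X$ is
contractible or $\Delta$ is virtually nilpotent.

\medskip\noindent
2020 Mathematics Subject Classification: Primary 57S30, 22E40; Secondary 20H15, 22F30

\medskip\noindent
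Keywords: crystallographic group, Clifford--Klein form, proper action,
polycyclic group, linear algebraic group, completeness
\end{abstract}

\chapter*{Introduction}

Let a Lie group $G$ act transitively on a manifold $X=G/H$. Call a
homomorphism $\rho:\Delta\to G$ \emph{crystallographic} if the resulting
action of the discrete group $\Delta$ on $X$ is proper and cocompact. When $H$
is compact, these homomorphisms form an open subset of $\Hom(\Delta,G)$, by a
theorem of Weil \cite{Weil}. When $H$ is not compact this can fail. A
translation of the affine line, for instance, is a limit of affine maps with a
fixed point.

Baues \cite[\S1.2.3]{Baues} found a substitute for Weil's theorem on an affine
space $V$. Let $\Delta$ be virtually polycyclic of rank $\dim V$, without
non-trivial finite normal subgroups, and let $A\le\Aff(V)$ be Zariski-closed.
He considers the subvariety $\Hom_\chi(\Delta,A)$ on which the characteristic
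polynomials of the elements $\rho(\gamma)$ take values prescribed by
$\Delta$. His theorem says that the crystallographic homomorphisms are the
points of this subvariety where a certain rational polynomial does not vanish.
Two questions arise. \emph{How many of these restrictions are needed? And how
much of the result depends on the model being affine space?}

We show that preservation of volume is the only restriction needed, and that
the model may be any algebraic homogeneous space. The main result, Theorem
\ref{main}, contains the following statement.

\begin{quote}\em
If $X=G/H$ is a real algebraic homogeneous space with an invariant volume, and
$\Delta$ is virtually polycyclic, then the crystallographic homomorphisms form
an open subset of $\Hom(\Delta,G)$.
\end{quote}

The theorem also determines this subset. If it is not empty, then $X$ fibres
over a compact manifold $B$ on which $G$ acts by isometries. We construct an
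explicit function $\delta(\rho,b)$, for $b\in B$, such that $\rho$ is
crystallographic exactly if $\delta(\rho,\cdot)$ has non-zero mean for every
invariant probability measure on $B$. For affine space $B$ is a point, and
the criterion becomes (Theorem \ref{affine})
\[
\Hom_c(\Delta,A)=\{\rho\in\Hom(\Delta,A)\mid \det\rho=\pm1,\ \delta(\rho)\neq0\}.
\]
Here $\delta$ is a rational polynomial, a signed sum of volumes of simplices.
Restriction to $\Hom_\chi(\Delta,A)$ gives back the description of Baues. As a
further application, every closed manifold modelled on a space $X$ as above is
complete if its holonomy group is virtually polycyclic of rank at most the
non-compact dimension of $X$ (Corollary \ref{complete}).

If $X$ has no invariant volume, one may still hope for openness in
$\Hom_\chi$. We prove this when $X$ is contractible, and for all $X$ when
$\Delta$ is virtually nilpotent (Theorem \ref{chi}). We have not been able to
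decide the remaining case, and we prove nothing about groups which are not
virtually polycyclic.

\paragraph{Broader context of the article}
The stability of proper actions under deformation is a basic problem in
Kobayashi's programme for Clifford--Klein forms, see \cite{Kob98}. For
reductive spaces of corank one it was solved by Kassel and Tholozan
\cite{KT}. Our results are complementary to theirs, because the spaces which
occur here are governed by the radical of $G$.

For affine space the closest earlier work, besides \cite{Baues}, is that of
Goldman and Hirsch. They proved the affine case of Corollary \ref{complete} in
\cite{GH2}. Combined with the Ehresmann--Thurston principle, this already
gives openness, in the Hausdorff topology, for volume preserving affine
actions. Moreover, the polynomial $\delta$ above evaluates the top power of
their radiance obstruction \cite{GH1}. The main new step here is the passage
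to arbitrary algebraic $X$.

Several tools are adapted from earlier work. Our hulls are the syndetic hulls
of \cite{FG,GS}, applied to the graph of a homomorphism. The cocycle obtained
by integrating the volume form over a compact orbit is due to Tholozan
\cite{Tho}; see also Morita \cite{Mor}. Boche\'nski and Tralle \cite{BT} used
related cohomological methods to exclude solvable Clifford--Klein forms of
many reductive spaces. Lifting flows along a nilpotent series, as in the last
chapter, is in the spirit of \cite{FGH,Fried}.

\paragraph{Structure of the article}
Chapter 1 determines the shape of a space which has an invariant volume and
admits a polycyclic crystallographic group. Chapter 2 introduces the function
$\delta$ and proves the main theorem and its consequences. Chapter 3 deals
with spaces without an invariant volume.

\subsection*{Notational conventions}

\paragraph{Groups}
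The rank of a virtually polycyclic group is its Hirsch length. Lie algebras
are denoted by gothic letters, and $\partial$ is the boundary operator of Lie
algebra homology on $\bigwedge\lie g$.

\paragraph{Real algebraic groups}
A real algebraic group is an open subgroup of the group of real points of a
linear algebraic group over $\R$. We write $g=g_eg_hg_u$ for the decomposition
into commuting elliptic, hyperbolic and unipotent parts. A connected real
algebraic group is \emph{split} if it is triangularisable over $\R$. Its
exponential map is then a diffeomorphism.

We use the standard structure theory, see \cite{BoT,Mostow}. A connected real
algebraic group is a semidirect product $G=R\rtimes L$, where the \emph{split
radical} $R$ is the largest split normal subgroup, and $L$ is connected
reductive with compact centre. Every connected reductive algebraic subgroup
with compact centre is conjugate into $L$. For a solvable group $P$ we write
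this decomposition as $P=P^+\rtimes C$; here $C$ is a compact torus. The
maximal split subgroups $Q$ of $G$ are conjugate, and $G=KQ$ for every maximal
compact subgroup $K$.

\paragraph{Homogeneous spaces}
Throughout, $X=G/H$ is connected, and $H\le G$ are real algebraic groups.
Every maximal compact subgroup of $G$ has an orbit which is a deformation
retract of $X$. The codimension $d=d(X)$ of this orbit is the
\emph{non-compact dimension} of $X$.

\begin{definition0}
A homomorphism $\rho:\Delta\to G$ is \emph{crystallographic} if $\Delta$ acts
through $\rho$ properly discontinuously and cocompactly on $X$. The set of
these homomorphisms is $\Hom_c(\Delta,G)$.
\end{definition0}

Such a $\rho$ has finite kernel, so it is injective if $\Delta$ has no
non-trivial finite normal subgroup. If $\Delta$ is virtually polycyclic and
$\Hom_c(\Delta,G)\ne\emptyset$, then $\rank\Delta=d(X)$. Indeed, a discrete
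subgroup of $G$ acting properly and cocompactly on $X$ has virtual
cohomological dimension $d(X)$, see \cite[Corollary 5.5]{Kob89},
\cite[Lemma 2.2]{Mor}.

Being crystallographic is not affected by passing to a subgroup of finite
index in $\Delta$, or to the finite cover $G_0/H_0$ of $X$ given by the
identity components. A finitely generated group has a subgroup of finite index
which every homomorphism maps into $G_0$. \emph{We therefore assume that $G$
and $H$ are connected}, except in section \ref{secaffine}. An invariant volume
on $X$ is then given by an invariant volume form $\omega$.

\chapter{Volume Preserving Actions of Polycyclic Groups}

In this chapter we replace a polycyclic group by a connected Lie group, and we
use this group to restrict the structure of $X$.

\section{Hulls for homomorphisms}

The homomorphisms we consider need not be injective or have discrete image. We
therefore work with their graphs.

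\begin{lemma}\label{hull}
Let $\Gamma$ be virtually polycyclic of rank $m$, and let $\rho:\Gamma\to G$ be
a homomorphism. There exist
\begin{itemize}
\item[i)] a normal subgroup $\Lambda$ of finite index in $\Gamma$, which is a
uniform lattice in a simply connected solvable Lie group $E$ of dimension $m$,
\item[ii)] a connected solvable real algebraic group $P\le G$ containing
$\rho(\Lambda)$ as a Zariski-dense subgroup,
\item[iii)] a homomorphism $\sigma:E\to P$ which extends $\rho|_\Lambda$ and has
normal image.
\end{itemize}
The image $\xi\in\bigwedge^m\lie g$ of a generator of $\bigwedge^m\lie e$
satisfies $\partial\xi=0$ and is fixed by $P$.
\end{lemma}

\begin{proof}
By the Auslander--Swan theorem \cite[Chapter 5]{Segal}, $\Gamma$ embeds in some
$\GL_N(\Z)$. We identify $\Gamma$ with the graph of $\rho$, a discrete subgroup
of $\GL_N(\R)\times G$. A subgroup $\Lambda$ of finite index is Zariski-dense in
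a connected solvable real algebraic group $S$. The Zariski closure $U$ of
$[\Lambda,\Lambda]$ is unipotent and normal in $S$, and $S/U$ is abelian. Thus
$S/U\cong\R^a\times(\R/\Z)^b$.

The discrete group $\Lambda\cap U$ is Zariski-dense in $U$, hence a uniform
lattice in $U$ \cite[Theorem 2.1]{Rag}. So the image of $\Lambda$ in $S/U$ is
discrete. After passing to a subgroup of finite index, this image is free
abelian. A basis of it projects to linearly independent vectors in $\R^a$.
Choose logarithms of the basis elements. The exponential map carries their
span isomorphically onto a closed vector subgroup of $S/U$, in which the image
of $\Lambda$ is a lattice. Let $E$ be the preimage of this subgroup in $S$. It is
simply connected and normal in $S$, and it contains $\Lambda$ as a uniform
lattice. In particular $\dim E=m$. Let $P$ be the projection of $S$ to $G$, and
let $\sigma$ be the projection of $E$. Finally, replace $\Lambda$ by the
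intersection of its conjugates in $\Gamma$.

Since $E$ has a lattice, it is unimodular. Hence $\partial\xi=0$, and
$\rho(\Lambda)$ fixes $\xi$. By Zariski density, so does $P$.
\end{proof}

We call $(\Lambda,E,P)$ a \emph{hull} for $\rho$, and we let $E$ act on $X$
through $\sigma$. We are free to replace $\Lambda$ by a smaller normal subgroup
of finite index.

\begin{lemma}\label{hasvolume}
If $X$ is contractible and $\rho$ is crystallographic, then $P$ preserves a
volume form on $X$.
\end{lemma}

\begin{proof}
Here $m=\dim X$. The group $E$ acts properly because $\Lambda$ does, and it acts
freely because it has no non-trivial compact subgroup. So $\xi$ defines a
nowhere vanishing, $P$-invariant section of $\bigwedge^mTX$. Take the dual form.
\end{proof}

\section{Flux and volume}

Let a Lie group $F$ act on a manifold $Y$ preserving a volume form $\omega$.
Contraction with the vector fields of the action gives a form
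$\iota_\zeta\omega$ for each $\zeta\in\bigwedge^j\lie f$. Cartan's formulae and
induction on $j$ yield
\begin{equation}\label{flux}
d\,\iota_\zeta\omega=\pm\,\iota_{\partial\zeta}\,\omega ,
\end{equation}
with a sign which depends only on $j$.

\begin{lemma}\label{transitive}
Suppose that $F$ is connected and unimodular, that $Y$ is connected, and that
$\dim F=\dim Y$. If one orbit is open, then every orbit map $F\to Y$ is a
covering.
\end{lemma}

\begin{proof}
A generator $\zeta$ of the top exterior power of $\lie f$ is a cycle. By
\eqref{flux} the function $\iota_\zeta\omega$ is constant, and it is non-zero on
the open orbit. Hence all orbits are open. So $F$ is transitive, with discrete
stabilisers.
\end{proof}

\begin{lemma}\label{homotopy}
Let $E$ be a contractible Lie group with a uniform lattice $\Lambda$, acting on
$Y$ and preserving a volume form $\omega$. Let $Z\subset Y$ be a compact
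submanifold which is a deformation retract, and put
\[
\Phi:E\times Z\to Y,\qquad \Phi(e,z)=ez .
\]
Suppose that $\Lambda$ acts freely, properly and cocompactly on a non-empty
manifold $\hat M$, and that there is an equivariant local diffeomorphism
$D:\hat M\to Y$. Then the form induced by $\Phi^*\omega$ on
$(\Lambda\backslash E)\times Z$ is not exact.
\end{lemma}

\begin{proof}
The closed manifold $M=\Lambda\backslash\hat M$ is oriented by $D^*\omega$. As $E$
is contractible, there is a smooth equivariant map $f:\hat M\to E$. Let
$h_t:Y\to Y$ be a smooth homotopy with $h_0=\mathrm{id}$ and $h_1(Y)\subset Z$.
The maps
\[
D_t(p)=f(p)\,h_t\bigl(f(p)^{-1}D(p)\bigr)
\]
are equivariant, so $\int_MD_1^*\omega=\int_MD^*\omega>0$. Now $D_1$ is the
composite of $\Phi$ with an equivariant map $\hat M\to E\times Z$. The claim
follows from Stokes' theorem.
\end{proof}

\begin{definition}
A homomorphism $\rho:\Gamma\to G$ is \emph{developable} if some subgroup of
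finite index in $\Gamma$ acts freely, properly and cocompactly on a non-empty
manifold $\hat M$ which admits a $\rho$-equivariant local diffeomorphism to $X$.
\end{definition}

The holonomy of a closed $(G,X)$-manifold is developable. So is every
crystallographic homomorphism of a virtually polycyclic group, with
$\hat M=X$.

\section{The structure of the model space}

Write $G=R\rtimes L$, and let $\bar H$ be the image of $H$ in $L$. It is a real
algebraic group, and the quotient map
\[
\pi:X\to X/R=L/\bar H
\]
is a fibre bundle. The group $R\cap H$ has finitely many components and no
non-trivial compact subgroup, so it is contractible. Hence the fibres of $\pi$
are contractible.

\begin{definition}
The space $X$ is of \emph{radical type} if there is a compact $L$-orbit
$B\subset X$ such that $\pi:B\to X/R$ is a diffeomorphism and the non-compact
simple factors of $L$ act trivially on $B$.
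\end{definition}

In this case $B$ is a deformation retract of $X$, and the fibres of $\pi$ have
dimension $d(X)$.

\begin{theorem}\label{structure}
Let $X$ carry an invariant volume form $\omega$. Suppose that a virtually
polycyclic group $\Gamma$ with $\rank\Gamma\le d(X)$ has a developable
homomorphism to $G$. Then $\rank\Gamma=d(X)$, and $X$ is of radical type.
\end{theorem}

The proof rests on a fact about Lie algebra cohomology.

\begin{lemma}\label{radical}
Let $\lie q$ be the solvable radical of a real Lie algebra $\lie g$. If a class
in $H^*(\lie g)$ restricts to zero on $\lie q$, then it pulls back to zero under
every homomorphism from a solvable Lie algebra to $\lie g$.
\end{lemma}

\begin{proof}
Put $\lie s=\lie g/\lie q$. By Hochschild and Serre
\cite[Theorems 12 and 13]{HS}, there is an algebra isomorphism
$H^*(\lie g)\cong H^*(\lie s)\otimes H^*(\lie q)^{\lie g}$. Under it the first
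factor is pulled back from $\lie s$, and the second restricts identically to
$\lie q$. So the kernel of restriction to $\lie q$ is the ideal generated by
$H^{>0}(\lie s)$.

Each class in $H^j(\lie s)$ is represented by an invariant form $\eta$. It
suffices to show that, for $j>0$, the form $\eta$ vanishes on every Borel
subalgebra $\lie t\oplus\lie n$ of the complexification of $\lie s$. A non-empty
sum of positive roots is not zero. So by $\lie t$-invariance, $\eta$ vanishes on
$\lie t\oplus\lie n$ as soon as one argument lies in $\lie n$. The restriction of
$\eta$ to $\lie t$ is invariant under the Weyl group. For a root $\alpha$ and
$t_2,\dots,t_j\in\ker\alpha$, the reflection in $\alpha$ shows that
$\eta(\alpha^\vee,t_2,\dots,t_j)=0$. Thus $\iota_{\alpha^\vee}\eta=0$ on $\lie t$.
Since the coroots span $\lie t$, the form $\eta$ vanishes on $\lie t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
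Let $K\le L$ be a maximal compact subgroup, and let $Z$ be a $K$-orbit which is
a deformation retract of $X$. It has codimension $d$, and it is orientable
because $H$ is connected. Define
\[
\varphi(\zeta)=\int_Z\iota_\zeta\omega,\qquad \zeta\in\textstyle\bigwedge^d\lie g .
\]
By \eqref{flux} and Stokes' theorem, $\varphi$ is a cocycle.

Choose a hull $(\Lambda,E,P)$ for the given homomorphism, and apply Lemma
\ref{homotopy} to $Y=X$. Since $\Phi^*\omega\ne0$, we have $\dim E\ge d$, and
therefore $\rank\Gamma=d$. So $\Phi^*\omega$ is a form of top degree on
$(\Lambda\backslash E)\times Z$ which is not exact. Its integral is a multiple
of $\varphi(\xi)$. Hence $\varphi(\xi)\ne0$, and the class of $\varphi$ is
non-zero on $\lie e$.

\emph{An invariant cycle in the split radical.}
Let $\lie z$ be the centre of $\lie l$. The solvable radical of $\lie g$ is
$\lie q=\lie r\rtimes\lie z$. By Lemma \ref{radical}, there is a cycle
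$\zeta'\in\bigwedge^d\lie q$ with $\varphi(\zeta')\ne0$. As $G$ acts trivially on
$H_*(\lie g)$, the restriction of $\varphi$ to cycles is $L$-invariant. By
complete reducibility we may take $\zeta'$ to be $L$-invariant.

Write $\zeta'=\sum_Iz_I\wedge\zeta_I$, where the $z_I$ are the monomials in a
basis of $\lie z$ and $\zeta_I\in\bigwedge\lie r$. Each $\zeta_I$ is
$L$-invariant. Hence $\partial\zeta'=\sum\pm z_I\wedge\partial\zeta_I$, and each
$\zeta_I$ is a cycle. The vector fields of $\lie z\subset\lie k$ are tangent to
$Z$, so the terms with $I\ne\emptyset$ do not contribute to $\varphi(\zeta')$.
Thus $\zeta=\zeta_\emptyset\in\bigwedge^d\lie r$ is an $L$-invariant cycle, and
$\beta=\iota_\zeta\omega$ is a closed $L$-invariant form with $\int_Z\beta\ne0$.

\emph{The base is compact.}
At a point where $\beta|_Z\ne0$, the tangent spaces of $Z$ and of the $R$-orbit
span the tangent space of $X$. So the compact $K$-orbit $\pi(Z)$ is open in
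$X/R$, and hence equals $X/R$. Now $\pi:Z\to X/R$ is a homotopy equivalence of
closed manifolds. They have the same dimension, and the $R$-orbits have
dimension $d$.

\emph{The base has an invariant volume.}
It follows that $\iota_v\beta=0$ for $v\in\lie r$, since this contraction
involves $d+1$ vectors tangent to an $R$-orbit. As $\beta$ is closed, it descends
to $X/R$. There it is a non-zero $L$-invariant form of top degree.

We conclude as in the Borel density theorem. By Poincar\'e recurrence, each
unipotent one-parameter subgroup of $L$ has a dense set of recurrent points in
$L/\bar H$. Its orbits are locally closed, and are points or lines, because
$\bar H$ is algebraic. So recurrent points are fixed, and the subgroup acts
trivially. These subgroups generate the non-compact simple factors of $L$,
which therefore act trivially on $X/R$.

\emph{A section.}
In particular, $\bar H$ is the product of these factors with a compact group,
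and its split radical is trivial. Write $H=R_H\rtimes L_H$. After a change of
base point, $L_H\le L$. The group $R_H$ has trivial image in $\bar H$, so
$\bar H=L_H=L\cap H$. The $L$-orbit of the base point is the required $B$.
\end{proof}

\chapter{The Space of Crystallographic Homomorphisms}

\section{The volume function}\label{secdelta}

In this section $X$ is of radical type and carries an invariant volume form
$\omega$, and $\Delta$ is virtually polycyclic of rank $d=d(X)$. We fix a
subgroup $\Gamma$ of finite index in $\Delta$ which is a lattice in a simply
connected solvable Lie group. We also fix a homogeneous chain
\[
\sum_im_i\,(\gamma_{i0},\dots,\gamma_{id}),\qquad m_i\in\Z,\quad\gamma_{ij}\in\Gamma,
\]
which represents a generator $[\Gamma]$ of $H_d(\Gamma,\Z)\cong\Z$.

\paragraph{Volume along the fibres}
We identify $X/R$ with $B$. Then $g\in G$ acts on $B$ by its $L$-component
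$\bar g$, and this action factors over a compact group. Choose an invariant
Riemannian metric on $B$, and write $\omega=\omega_f\wedge\pi^*\vol_B$. This
defines an invariant volume form $\omega_f$ along the fibres of $\pi$.

The group $G$ also acts on $R=G/L$, whose base point we call $o$. For $b\in B$,
let $\Omega_b$ be the pull-back of $\omega_f$ under the map $R\to\pi^{-1}(b)$,
$r\mapsto rb$. It is a closed left invariant $d$-form on $R$. The map
$R\times B\to X$, $(r,b)\mapsto rb$, is $G$-equivariant, and therefore
\begin{equation}\label{equivariance}
g^*\Omega_{\bar gb}=\Omega_b .
\end{equation}

\paragraph{Straight simplices}
Join $r_0$ to $r$ in $R$ by the curve $r_0\exp(t\log(r_0^{-1}r))$, $0\le t\le1$.
Define the simplex $[r_0,\dots,r_j]$ inductively as the cone with apex $r_0$
over $[r_1,\dots,r_j]$ along these curves. These Lipschitz simplices are
compatible with passing to faces and with the action of $G$. (For symmetric
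spaces this is the construction of \cite{Dupont}.)

\begin{definition}
The \emph{volume function} $\delta:\Hom(\Delta,G)\times B\to\R$ is
\[
\delta(\rho,b)=\sum_im_i\int_{[\rho(\gamma_{i0})o,\dots,\rho(\gamma_{id})o]}\Omega_b .
\]
\end{definition}

The function $\delta$ is continuous. If $R$ is unipotent, then $\exp$, $\log$
and the left invariant forms on $R$ are polynomial. Parametrising the
simplices by cubes, we see that $\delta$ is then a polynomial in $\rho$.

Let $\Lambda\le\Gamma$ have finite index, and let $\mu$ be a
$\rho(\Lambda)$-invariant probability measure on $B$. By \eqref{equivariance},
$\Omega_\mu=\int\Omega_b\,d\mu$ is a closed $\rho(\Lambda)$-invariant form on the
contractible manifold $R$. It defines a class in $H^d(\Lambda,\R)$. Let
$v(\Lambda,\rho,\mu)$ be the value of this class on $[\Lambda]$. The number $v$
does not change if $\rho$ is conjugated by $g\in G$ and $\mu$ is moved by
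$\bar g$. If $\mu$ is $\rho(\Gamma)$-invariant, then computing the class with
straight simplices gives
\begin{equation}\label{pairing}
v(\Lambda,\rho,\mu)=[\Gamma:\Lambda]\int_B\delta(\rho,b)\,d\mu(b).
\end{equation}

\paragraph{The crystallographic criterion}

\begin{proposition}\label{criterion}
For $\rho\in\Hom(\Delta,G)$ the following are equivalent:
\begin{itemize}
\item[i)] $\rho$ is crystallographic,
\item[ii)] $\rho$ is developable,
\item[iii)] $\int_B\delta(\rho,b)\,d\mu(b)\ne0$ for every
$\rho(\Gamma)$-invariant probability measure $\mu$ on $B$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a hull $(\Lambda,E,P)$ for $\rho|_\Gamma$, and write $P=P^+\rtimes C$. All
three conditions are invariant under conjugation of $\rho$, the last one by
\eqref{pairing}. So we may assume that $C\le L$.

The compact quotient through which $G$ acts on $B$ is, up to a finite
covering, an algebraic quotient. Hence $P^+$ acts trivially on $B$. Since
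compact subgroups are Zariski-closed, the image of $\rho(\Lambda)$ in this
quotient is dense in that of $C$. So the groups $\rho(\Lambda)$, $P$ and $C$ have
the same invariant measures on $B$.

Define a function $J$ on $B$ by
\[
(\iota_\xi\omega)|_B=J\,\vol_B .
\]
It is $C$-invariant, because $C$ fixes $\xi$. We show that each of the three
conditions is equivalent to
\begin{equation}\label{nozero}
J(b)\ne0\quad\text{for all }b\in B .
\end{equation}
Let $\xi^{\lie r}$ be the image of $\xi$ under the projection
$\lie g=\lie r\oplus\lie l\to\lie r$. The vector fields of $\lie l$ are tangent
to $B$, so $J(b)=\Omega_b(\xi^{\lie r})$.

For $b\in B$ put $Y_b=\pi^{-1}(Cb)$. This is a connected, $P$-invariant
submanifold, closed in $X$, and the torus $Cb$ is a deformation retract of it.
It carries the $P$-invariant volume form
$\omega_b=\omega_f\wedge\pi^*\vol_{Cb}$. The $E$-equivariant map
\[
\Phi:E\times B\to X,\qquad\Phi(e,b)=\sigma(e)b,
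\]
restricts to maps $\Phi_b:E\times Cb\to Y_b$. With respect to the given volume
forms, both $\Phi$ and $\Phi_b$ have Jacobian $J(b)$ at all points of
$E\times Cb$.

\emph{Condition i) implies ii)}, as observed before.

\emph{Condition ii) implies \eqref{nozero}.}
Shrinking $\Lambda$, we have a $\Lambda$-equivariant local diffeomorphism
$D:\hat M\to X$ as in the definition. The map $\pi D$ is a submersion, and
$\Lambda$ acts cocompactly on its source and isometrically on $B$. So there is
an $\varepsilon>0$ such that its image contains the $\varepsilon$-ball around
each of its points. As $B$ is connected, $\pi D$ is onto. Hence, for every
$b$, the manifold $D^{-1}(Y_b)$ is not empty. It is closed in $\hat M$, so
$\Lambda$ acts cocompactly on it. Lemma \ref{homotopy}, applied to
$Cb\subset Y_b$, shows that $\Phi_b^*\omega_b\ne0$. Thus $J(b)\ne0$.

\emph{Condition \eqref{nozero} implies i).}
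Now $\Phi$ is a local diffeomorphism. In particular, $\sigma$ identifies $\lie e$
with an ideal of $\lie p$, and $C$ acts on $E$ by automorphisms. Fix $b$, and let
$W\subset\lie c$ be a complement to the Lie algebra of the stabiliser of $b$.
The vector group $W$ acts on $E$ through $C$. The group $F=E\rtimes W$ is
unimodular, since $E$ is unimodular and $C$ is compact. It acts on $Y_b$ by
$(e,w)\mapsto\sigma(e)\exp w$, preserving $\omega_b$. We have
$\dim F=\dim Y_b$, and the orbit of $b$ is open. By Lemma \ref{transitive}, the
orbit map
\[
F\longrightarrow E\times Cb\xrightarrow{\ \Phi_b\ }Y_b
\]
is a covering. The first arrow is a covering, hence so is $\Phi_b$. But $\Phi_b$
is the identity on $Cb$, which is a deformation retract of both sides. So
$\Phi_b$ is bijective.

The sets $Y_b$, one for each $C$-orbit in $B$, form a partition of $X$.
Therefore $\Phi$ is an equivariant diffeomorphism, and $\Lambda$ acts properly
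and cocompactly on $X$.

\emph{Condition iii) is equivalent to \eqref{nozero}.}
Let $\mu$ be a $\rho(\Lambda)$-invariant probability measure. Then $\Omega_\mu$ is
$P$-invariant. Its pull-back under the equivariant map $E\to R$,
$e\mapsto\sigma(e)o$, is therefore left invariant. Integration over
$\Lambda\backslash E$ gives
\begin{equation}\label{mean}
v(\Lambda,\rho,\mu)=c\,\Omega_\mu(\xi^{\lie r})=c\int_BJ\,d\mu ,
\end{equation}
where $c\ne0$ is, up to sign, the covolume of $\Lambda$. If $J$ has no zero, it
has constant sign, and iii) follows from \eqref{pairing} and \eqref{mean}.

Conversely, let $J(b)=0$, and let $\mu_b$ be the $C$-invariant probability
measure on $Cb$. Then $v(\Lambda,\rho,\mu_b)=0$. Each $\gamma\in\Gamma$ normalises
$\Lambda$ and preserves $[\Lambda]$. So the translate of $\mu_b$ by $\rho(\gamma)$
is also $\rho(\Lambda)$-invariant, with $v=0$. The average of these translates
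over $\Gamma/\Lambda$ is $\rho(\Gamma)$-invariant, and it violates iii).
\end{proof}

\section{Weil's theorem}

\begin{theorem}\label{main}
Let $X=G/H$ be a real algebraic homogeneous space with an invariant volume,
and let $\Delta$ be a virtually polycyclic group. Then $\Hom_c(\Delta,G)$ is
open in $\Hom(\Delta,G)$.

It is empty unless $X$ is of radical type and $\rank\Delta=d(X)$. In that case
it consists of those $\rho$ for which
\[
\int_B\delta(\rho,b)\,d\mu(b)\ne0
\]
for every $\rho(\Gamma)$-invariant probability measure $\mu$ on $B$.

If the split radical of $G$ is unipotent, then $\Hom_c(\Delta,G)$ is
semi-algebraic. If in addition $X$ is contractible, it is the complement in
$\Hom(\Delta,G)$ of the zero set of one polynomial.
\end{theorem}

\begin{proof}
The second paragraph follows from Theorem \ref{structure} and Proposition
\ref{criterion}. For the rest we may assume that $X$ is of radical type and
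$\rank\Delta=d(X)$.

Let $\rho_j\to\rho$, where no $\rho_j$ is crystallographic. Choose
$\rho_j(\Gamma)$-invariant probability measures $\mu_j$ with
$\int\delta(\rho_j,\cdot)\,d\mu_j=0$. Since $B$ is compact, a subsequence
converges weakly to a $\rho(\Gamma)$-invariant probability measure $\mu$. By
continuity of $\delta$, we get $\int\delta(\rho,\cdot)\,d\mu=0$. So $\rho$ is not
crystallographic. This proves openness.

The forms $\Omega_b$ make up an orbit of a compact group in
$\bigwedge^d\lie r^*$. Its convex hull $\mathcal K$ is semi-algebraic. By
averaging, the forms $\Omega_\mu$ with $\rho(\Gamma)$-invariant $\mu$ are exactly
the points of $\mathcal K$ fixed by the image of $\rho(\Gamma)$ in $L$. If $R$ is
unipotent, $\int\delta(\rho,\cdot)\,d\mu$ is polynomial in $\rho$ and linear in
$\Omega_\mu$. So the Tarski--Seidenberg theorem shows that $\Hom_c(\Delta,G)$ is
semi-algebraic. If $X$ is contractible, then $B$ is a point, and the condition
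reads $\delta(\rho)\ne0$.
\end{proof}

For non-contractible $X$, the set $\Hom_c(\Delta,G)$ need not be Zariski-open,
and a single measure $\mu$ does not suffice.

\begin{example}
Let $G$ be the group of maps $(s,t)\mapsto(s+\theta,t+f(s))$ of the cylinder
$X=\R/2\pi\Z\times\R$, where $f(s)=a_0+a_1\cos s+a_2\sin s$. Identify
$\Hom(\Z,G)$ with $G$. Then $B$ is the circle, and $\delta(\rho,s)=f(s-\theta)$.
A measure which is invariant under a non-trivial rotation annihilates $\cos$
and $\sin$. Hence
\[
\Hom_c(\Z,G)=\{\theta\ne0,\ a_0\ne0\}\cup\{\theta=0,\ a_0^2>a_1^2+a_2^2\}.
\]
\end{example}

Recall that a $(G,X)$-manifold is \emph{complete} if its developing map is a
covering.

\begin{corollary}\label{complete}
Let $X$ carry an invariant volume. A closed connected $(G,X)$-manifold whose
holonomy group is virtually polycyclic of rank at most $d(X)$ is complete.
\end{corollary}

\begin{proof}
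Let $D:\hat M\to X$ be the developing map on the holonomy cover. It shows that
the inclusion of the holonomy group in $G$ is developable. By Theorem
\ref{structure} and Proposition \ref{criterion}, the inclusion is
crystallographic. For a torsionfree subgroup $\Lambda$ of finite index, $D$
induces a local diffeomorphism $\Lambda\backslash\hat M\to\Lambda\backslash X$ of
closed manifolds. This is a covering, and so is $D$.
\end{proof}

\section{Affine crystallographic homomorphisms}\label{secaffine}

Let $X=V=\R^n$, and let $\Delta$ be virtually polycyclic of rank $n$. Choose
$\Gamma$ and a fundamental chain as in section \ref{secdelta}, with $\Gamma$
contained in all subgroups of index two in $\Delta$. For any
$\rho\in\Hom(\Delta,\Aff(V))$ put $x_{ij}=\rho(\gamma_{ij})0\in V$ and
\begin{equation}\label{det}
\delta(\rho)=\frac1{n!}\sum_im_i\det(x_{i1}-x_{i0},\dots,x_{in}-x_{i0}).
\end{equation}
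This is a polynomial function defined over $\Q$. For a Zariski-closed subgroup
$A\le\Aff(V)$, let
\[
\Hom_1(\Delta,A)=\{\rho\in\Hom(\Delta,A)\mid\det\rho(\gamma)^2=1\text{ for all }\gamma\in\Delta\}.
\]
It is enough to impose the equation for elements which form a basis of
$H_1(\Delta,\Q)$. So this subvariety is defined by $b_1(\Delta)$ equations.

\begin{theorem}\label{affine}
With this notation,
\[
\Hom_c(\Delta,A)=\{\rho\in\Hom_1(\Delta,A)\mid\delta(\rho)\ne0\},
\]
and $\delta(a\rho a^{-1})=\det(a)\,\delta(\rho)$ on $\Hom_1(\Delta,A)$, for
$a\in A$. If $A$ preserves volume, or if $b_1(\Delta)=0$, then
$\Hom_c(\Delta,A)$ is Zariski-open in the whole variety $\Hom(\Delta,A)$.
\end{theorem}

\begin{proof}
Let $\rho$ be crystallographic, and choose a hull for $\rho|_\Gamma$. By Lemma
\ref{hasvolume}, $P$ preserves some volume form on $V$. A semisimple element of
$P$ has a fixed point in $V$, so its determinant is one. By the Jordan
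decomposition, $\det=1$ on $P$. Thus $\det\rho$ has finite image, and
$\rho\in\Hom_1(\Delta,A)$.

Every $\rho\in\Hom_1(\Delta,A)$ maps $\Gamma$ into $G=V\rtimes\SL(V)$. For this
group $R=V$, the base $B$ is a point, and the straight simplices are the affine
ones. So \eqref{det} is the volume function, and Proposition \ref{criterion}
gives the description of $\Hom_c(\Delta,A)$. By \eqref{pairing}, $\delta(\rho)$
is a cohomological pairing, and it does not change if $0$ is replaced by
another base point. This gives the transformation rule.
\end{proof}

\begin{example}
Two commuting affine maps $\alpha,\beta$ of the plane, both of determinant one,
define a crystallographic action of $\Z^2$ if and only if the quadrilateral
with vertices $0,\alpha0,\alpha\beta0,\beta0$ has non-zero signed area.
\end{example}

\begin{remark}
The equations for the determinant cannot be omitted in general. For
$\Delta=\Z$, acting on $\R$ by $x\mapsto ax+b$, the crystallographic locus is
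$\{a=1,\ b\ne0\}$. This also shows that Theorem \ref{main} fails without an
invariant volume.
\end{remark}

\chapter{Spaces without an Invariant Volume}

We now drop the volume hypothesis and fix the characteristic polynomials
instead. View $G$ as a subgroup of $\GL_N(\R)$. Given
$\rho_0\in\Hom_c(\Delta,G)$, let $\Hom_\chi(\Delta,G)$ be the set of $\rho$ such
that $\rho(\gamma)$ and $\rho_0(\gamma)$ have the same characteristic polynomial,
for all $\gamma\in\Delta$.

\begin{theorem}\label{chi}
Let $X=G/H$ be a real algebraic homogeneous space, and let $\Delta$ be virtually
polycyclic. Assume that $X$ is contractible, or that $\Delta$ is virtually
nilpotent. Then every $\rho\in\Hom_\chi(\Delta,G)$ close enough to $\rho_0$ is
crystallographic.
\end{theorem}

For the proof, let $\rho_j\to\rho_0$ in $\Hom_\chi(\Delta,G)$. It is enough to find
a subsequence which consists of crystallographic homomorphisms.

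\section{Normalising the hulls}

The linear representations $\rho_j$ have the same semisimplification. The
Zariski closure of the image of $\rho_j$ maps onto that of the
semisimplification with unipotent kernel. So there is one torsionfree subgroup
$\Gamma$ of finite index in $\Delta$ such that, for all $j\ge0$, $\rho_j(\Gamma)$
is Zariski-dense in a connected solvable real algebraic group
$P_j=P_j^+\rtimes C_j$. If $\Delta$ is virtually nilpotent, we take $\Gamma$
nilpotent.

Let $Q\le G$ be a maximal split subgroup with unipotent radical $U$, and let $T$
be the vector group $Q/U$.

\begin{lemma}\label{normalise}
After passing to a subsequence and conjugating, we may assume that
$\rho_j\to\rho_0$, that $P_j^+\le Q$ for all $j\ge0$, and that the image of
$\rho_j(\gamma)_h$ in $T$ is independent of $j$, for all $\gamma\in\Gamma$. In
particular, all the groups $P_j^+$ have the same image $T_0$ in $T$.
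\end{lemma}

\begin{proof}
The group $P_j^+$ is the smallest connected algebraic group containing the
hyperbolic and unipotent parts of the elements of $\rho_j(\Gamma)$. Indeed, the
latter group is normal in $P_j$ and contains the commutators. The quotient is
abelian with a Zariski-dense subgroup of elliptic elements, so it is compact.

Each $P_j^+$, $j\ge1$, is conjugate into $Q$ by an element of a fixed maximal
compact subgroup. Pass to a subsequence along which these elements converge,
and conjugate $\rho_0$ by their limit. The parts $g_h$ and $g_u$ are given by
polynomials in $g$ which depend only on the characteristic polynomial of $g$.
So the hyperbolic and unipotent parts of $\rho_j(\gamma)$ converge to those of
$\rho_0(\gamma)$. It follows that $P_0^+\le Q$.

Let $a_j(\gamma)\in T$ be the image of $\rho_j(\gamma)_h$. The map $a_j$ is a
homomorphism, since $P_j$ is abelian modulo its unipotent radical. In a
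triangular form of $Q$, the coordinates of $a_j(\gamma)$ are absolute values of
eigenvalues of $\rho_0(\gamma)$. So the convergent sequence $a_j(\gamma)$ takes
only finitely many values. As $\Gamma$ is finitely generated, $a_j=a_0$ for
large $j$.
\end{proof}

\section{Contractible spaces}

\begin{proof}[Proof of Theorem \ref{chi} for contractible $X$]
A maximal compact subgroup fixes a point $x\in X$, so $Q$ is transitive. The
stabiliser $Q_x$ acts on the top exterior power of the tangent space at $x$ by
a positive character. This character is trivial on unipotent elements, so it
defines a character $\lambda$ of the image $T'$ of $Q_x$ in $T$.

We claim that $\lambda=1$ on $T'\cap T_0$. An element $t$ of the intersection
lifts to hyperbolic elements $q\in Q_x$ and $p\in P_0^+$. They are conjugate
under $U$. So $p$ has a fixed point, at which its Jacobian is $\lambda(t)$. By
Lemma \ref{hasvolume}, $p$ preserves a volume form. Hence $\lambda(t)=1$.

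As $T'$ and $T_0$ are vector subspaces of $T$, the character $\lambda$ extends to a
character of $T$ which is trivial on $T_0$. There is then a volume form $\omega$
on $X=Q/Q_x$ with $q^*\omega=\lambda(q)\omega$ for all $q\in Q$. It is invariant
under every $P_j^+$. Its average over $C_j$ is a $P_j$-invariant volume form.

By the Ehresmann--Thurston principle, a homomorphism close to the holonomy of
a closed $(G,X)$-manifold is again such a holonomy, see \cite{BG}. So $\rho_j$
is developable for large $j$. Choose a hull $(\Lambda,E,P_j)$ for
$\rho_j|_\Gamma$; here $\dim E=\dim X$. Lemma \ref{homotopy}, with $Z$ a point,
shows that $E$ has an open orbit. By Lemma \ref{transitive}, $E$ is simply
transitive. Hence $\rho_j$ is crystallographic.
\end{proof}

\section{Nilpotent groups}

\begin{proof}[Proof of Theorem \ref{chi} for virtually nilpotent $\Delta$]
Now $P_j$ is nilpotent, so its semisimple elements are central. Hence
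$\rho_j^+(\gamma)=\rho_j(\gamma)_h\,\rho_j(\gamma)_u$ defines a homomorphism on
$\Gamma$. It moves each compact $C_j$-invariant subset of $X$ in the same way as
$\rho_j$ does. So $\rho_j$ is crystallographic if and only if $\rho_j^+$ is.

By Lemma \ref{normalise} and the conjugacy of maximal tori in $Q$, the
homomorphisms $(\rho_j)_h$ are conjugate to $(\rho_0)_h$ under $U$. Orbits of
unipotent groups in affine varieties are closed, so the conjugating elements
can be chosen to tend to $1$. We may thus assume that
$(\rho_j)_h=(\rho_0)_h$. Let $N$ be the product of the split torus of $P_0$ with
its centraliser in $U$. It is simply connected and nilpotent, and it contains
the images of all $\rho_j^+$. These extend to homomorphisms $\sigma_j:E\to N$ of
the real Malcev hull $E$ of $\Gamma$, and $\sigma_j\to\sigma_0$.

Through $\sigma_0$ the contractible group $E$ acts freely, properly and
cocompactly. So there is a compact submanifold $Z\subset X$ such that
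$(e,z)\mapsto\sigma_0(e)z$ is a diffeomorphism from $\tilde X=E\times Z$ to $X$.
For large $j$, the map
\[
\Phi:\tilde X\to X,\qquad\Phi(e,z)=\sigma_j(e)z,
\]
is a local diffeomorphism along $\{1\}\times Z$, and hence everywhere.

We show that the action of $N$ lifts to $\tilde X$. Choose connected subgroups
$\sigma_j(E)=N_0\le N_1\le\dots\le N_l=N$, each normal in the next. The action of
$N_0\cong E$ lifts by construction. Suppose that the action of $N_i$ lifts, and
let $v\in\lie n_{i+1}$. The vector field of $v$ pulls back to $\tilde X$. Its flow
$\psi_t$ is defined on the compact set $\{1\}\times Z$ for $|t|<\varepsilon$.
Every point of $\tilde X$ has the form $n\cdot(1,z)$ with $n\in N_i$. The curve
\[
t\longmapsto\bigl(\exp(tv)\,n\,\exp(-tv)\bigr)\cdot\psi_t(1,z),\qquad|t|<\varepsilon,
\]
lifts $t\mapsto\exp(tv)nz$. So it is the integral curve through this point.
Since $\varepsilon$ does not depend on the point, the vector field is complete.
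A finite dimensional Lie algebra of complete vector fields integrates to an
action of the simply connected group \cite{Palais}. So the action of $N_{i+1}$
lifts, and by induction that of $N$ does.

In particular $\sigma_0(E)$ acts on $\tilde X$, and
$\sigma_0(e)z\mapsto\sigma_0(e)\cdot(1,z)$ is a continuous section of $\Phi$. A
section of a local diffeomorphism has open and closed image. As $\tilde X$ is
connected, $\Phi$ is a diffeomorphism. Hence $\rho_j^+$ is crystallographic.
\end{proof}

\begin{remark}
Theorems \ref{main} and \ref{chi} leave one case open. \emph{Is
$\Hom_c(\Delta,G)$ a neighbourhood of $\rho_0$ in $\Hom_\chi(\Delta,G)$ if $X$ is
not contractible and has no invariant volume, and the virtually polycyclic
group $\Delta$ is not virtually nilpotent?}
\end{remark}

\end{document}
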